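\documentclass[a4paper]{llncs}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\mainmatter

\title{CL-Shellability Is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pagestyle{plain}
\maketitle

\begin{abstract}
We show that recognizing CL-shellable posets is PSPACE-complete and that recognizing EL-shellable posets is NP-complete, in both cases even for graded lattices. We also show that a recursive atom ordering of a graded poset with $N$ elements may need $2^{\Omega(\sqrt N)}$ different orders above a single element, and that the exponent $1/2$ is optimal.
\end{abstract}

\section{Introduction}

EL-shellability, due to Bj\"orner \cite{Bj80}, certifies that a poset is shellable by a labeling of its Hasse diagram. To treat Bruhat order, Bj\"orner and Wachs \cite{BW82} allowed the label of an edge to depend on the chain below it, called the root. They characterized the resulting notion, CL-shellability, by recursive atom orderings in \cite{BW83} and removed the assumption of gradedness in \cite{BW96}. Whether roots are ever needed was settled by Li \cite{Li}, who found CL-shellable posets in which two roots force two different atom orders above the same element. Hersh and Stadnyk \cite{HS} and Lacina and Stadnyk \cite{LS} have since compared CL-shellability with several other variants. On the algorithmic side, Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner \cite{GPPTW} proved that shellability of simplicial complexes is NP-complete, and deduced that CL-shellability is NP-hard. This does not determine its complexity, because a CL-labeling can be exponentially larger than the poset.

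These results leave room for the possibility that a small amount of information about the root always suffices, so that CL-shellability is only a slight extension of EL-shellability. We prove that this is not so. Posets are finite and are given by their Hasse diagrams.

\begin{thm}\label{thm:CL}
Deciding whether a bounded poset is CL-shellable is PSPACE-complete. It remains PSPACE-complete for graded lattices.
\end{thm}

\begin{thm}\label{thm:EL}
Deciding whether a bounded poset is EL-shellable is NP-complete. It remains NP-complete for graded lattices of length four.
\end{thm}

Thus, unless $\mathrm{NP}=\mathrm{PSPACE}$, CL-shellability cannot be characterized by any kind of labeling or other certificate that has polynomial size and can be checked in polynomial time. The next theorem measures the dependence on roots without any complexity assumption.

\begin{thm}\label{thm:roots}
\begin{enumerate}
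\item[(a)] For every $k\geq1$ there are a CL-shellable graded poset with $O(k^2)$ elements and a CL-shellable graded lattice with $O(k^3)$ elements, each containing an element $x$ with the following property. As the root of $x$ varies, every recursive atom ordering uses at least $2^k$ different orders on the covers of $x$, and every CL-labeling labels the edges from $x$ to its covers in at least $2^k$ different ways.
\item[(b)] Every CL-shellable graded poset with $N$ elements has a recursive atom ordering that uses at most $2^{O(\sqrt{N\log N})}$ different orders on the covers of each element.
\end{enumerate}
\end{thm}

Two ideas in our construction come from \cite{Li}: building in an atom that is forced to come last, and leading different roots to one element with different prescribed first atoms. The new step is to carry many such prescriptions through a long sequence of branchings, so that the order of atoms records the moves of a game.

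We now fix the definitions, for which \cite{Wa} is a general reference, and prove two preparatory lemmas. A \emph{root} of $x$ is a maximal chain of $[\hat0,x]$. We write $C(x)$ for the set of elements covering $x$.

\begin{defn} \cite[Definitions 3.2.1 and 3.3.1]{Wa}
A chain-edge labeling of a bounded poset assigns a label, taken from some poset $\Lambda$, to each pair consisting of an edge $x\lessdot y$ and a root of $x$. It is a CL-labeling if, for every interval $[x,y]$ and every root of $x$, exactly one maximal chain of $[x,y]$ has increasing labels, and this chain lexicographically precedes the others. An EL-labeling is a CL-labeling whose labels do not depend on roots.
\end{defn}

Increasing means strictly increasing. For EL-labelings some authors use weakly increasing chains instead, and our proofs are valid for that convention too. We state the definition of a recursive atom ordering in a form that does not require a greatest element.

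\begin{defn}
Let $G$ be a poset with $\hat0$ and let $\prec$ be a linear order on $C(x)$. For $b\in C(x)$ put
\[F_\prec(b)=\{z\in C(b): z>a\text{ for some }a\prec b\}.\]
An order begins with a set $F$ if the elements of $F$ precede all others. The order $\prec$ is admissible if the following conditions hold.
\begin{enumerate}
\item[(R1)] For every $b\in C(x)$, some admissible order on $C(b)$ begins with $F_\prec(b)$.
\item[(R2)] If $a\prec b$ and $y>a,b$, then $z\leq y$ for some $z\in F_\prec(b)$.
\end{enumerate}
A recursive atom ordering of $G$ assigns an admissible order $\prec$ on $C(x)$ to every root of every $x$, in such a way that the order assigned to the root extended by $b$ begins with $F_\prec(b)$.
\end{defn}

The empty order is admissible, and $G$ has a recursive atom ordering exactly when $C(\hat0)$ has an admissible order.

\begin{thm} \cite[Theorem 3.2]{BW83}, \cite[Theorem 5.11]{BW96}\label{thm:BW}
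A bounded poset has a CL-labeling exactly when it has a recursive atom ordering.
\end{thm}

The following lemma is essentially in \cite{Bj80,BW83}. We include the proof to cover arbitrary label posets.

\begin{lem}\label{lem:labels}
Let $\lambda$ be a chain-edge labeling in which every rooted interval has exactly one increasing maximal chain.
\begin{enumerate}
\item[(a)] It is a CL-labeling if and only if, in every rooted interval, the first label of the increasing chain is smaller than the label of each other atom.
\item[(b)] If it is a CL-labeling of a graded poset, there is a recursive atom ordering in which, for every root, a cover with a smaller label precedes a cover with a larger label.
\end{enumerate}
\end{lem}
Proof. (a) The condition is sufficient, as one sees at the first place where a chain leaves the increasing one. Conversely, let the increasing chain of $[x,y]$ start with $x\lessdot a\lessdot a'$, and let $b\ne a$ be an atom. Continue $x\lessdot b$ by the increasing chain $b\lessdot b'\lessdot\cdots$ of $[b,y]$. The resulting chain must fail to increase at $b$. We have $\lambda(x,a)\leq\lambda(x,b)$. Equality would give $\lambda(a,a')\leq\lambda(b,b')$, and the chain would increase at $b$ after all.

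(b) Take a root of $x$ with last label $\mu$. The labels $\nu$ for which the pair $\mu,\nu$ is not increasing form an order ideal. So we can order $C(x)$ compatibly with the labels, beginning with the covers whose labels lie in this ideal. At $\hat0$ take any compatible order. By (a), the first atom of each rooted interval lies on its increasing chain. Hence $z\in F_\prec(b)$ exactly when $x\lessdot b\lessdot z$ is not increasing, which gives (R1). If $b$ is not the first atom of $[x,y]$, the increasing chain of $[b,y]$ starts with such a $z$, which gives (R2). \qed

\medskip
A poset with $\hat0$ is \emph{ranked} if it has a function $\rk$ with $\rk\hat0=0$ that increases by one along each cover relation. Let $G$ be ranked, with largest rank $h$. We complete it to a bounded poset in two ways. The poset $\widehat G$ is obtained by adding a greatest element to
\[\{(x,i)\in G\times\mathbb Z_{\geq0}:\rk x+i\leq h\},\]
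which carries the product order. The poset $G^+$ is obtained from $G$ by adding a chain $c_1<\dots<c_{h+1}$ in which $c_i$ covers every element of $G$ of rank $i-1$. Both are graded of length $h+1$, and both contain $G$ as an order ideal if we identify $x$ with $(x,0)$. If $G$ is a meet-semilattice, then $\widehat G$ is a lattice.

\begin{lem}\label{lem:pad}
\begin{enumerate}
\item[(a)] Every recursive atom ordering of $\widehat G$ or $G^+$ restricts to one of $G$. If $G$ has a recursive atom ordering, then so do $\widehat G$ and $G^+$.
\item[(b)] If $G$ has an edge labeling by positive numbers that is an EL-labeling on each interval, then $\widehat G$ is EL-shellable.
\end{enumerate}
\end{lem}
Proof. (a) Conditions (R1) and (R2) pass to order ideals. For the converse, let $\prec$ be admissible on $C(x)$ and let $\rk x+i<h$. List the covers of $(x,i)$ with $(x,i+1)$ first, followed by the elements $(b,i)$ in the order $\prec$. We show by downward induction on rank that this order is admissible.

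Elements of rank $h$ have the single cover $\hat1$, so there is nothing to check if the covers of $(x,i)$ have rank $h$. Otherwise the prescribed initial set above $(x,i+1)$ is empty, and the one above $(b,i)$ consists of $(b,i+1)$ and $F_\prec(b)\times\{i\}$. Induction gives (R1). An element above $(b,i)$ either lies above $(b,i+1)$ or has second coordinate $i$. Condition (R2) is clear in the first case and is inherited from $G$ in the second.

For $G^+$, put $c_{i+1}$ first above every element of rank $i$ and argue in the same way. The set $F_\prec(b)$ gains only $c_{i+2}$, which lies below every added element above $b$.

(b) Give $(x,i)\lessdot(b,i)$ the label of $x\lessdot b$. Give each remaining edge going up from $(x,i)$ the negative label $i-h-1$. In $[(x,i),(y,j)]$ an increasing chain must go to $(x,j)$ first and then follow the increasing chain of $[x,y]$. An increasing chain that ends at $\hat1$ can use only negative labels, so it is also unique. In both cases the first label is the smallest available. \qed

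\medskip
Section 2 develops a way of imposing constraints on an atom order and proves Theorem \ref{thm:EL}. Section 3 stacks these constraints and proves Theorems \ref{thm:CL} and \ref{thm:roots}.

\section{Lattices of Length Four}

In this section we encode a Boolean formula in the relative position of the atoms and one distinguished atom $m$. The atoms before $m$ will be the true literals.

Let $G$ be a ranked meet-semilattice. Call two covers of $u$ \emph{adjacent} if some element covers both. Such an element lies below every common upper bound of the two. Therefore (R2) for an order on $C(u)$ is equivalent to the following condition.
\begin{enumerate}
\item[(C)] For every $y>u$, each cover of $u$ below $y$, except the first, is adjacent to an earlier cover of $u$ below $y$.
\end{enumerate}
Here and later, ``below $y$'' allows equality.

A \emph{test system} is a simple graph together with a family of vertex sets, called \emph{tests}. We require that each test has at least three vertices and induces a connected subgraph, and that two distinct tests meet in the empty set, a vertex or an edge. The empty set, the vertices, the edges and the tests, ordered by inclusion, form a ranked meet-semilattice $H$, in which they have ranks $0,1,2,3$. An order on the vertices is \emph{connected on} a test $\tau$ if each vertex of $\tau$, except the first, has an earlier neighbor in $\tau$.

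\begin{lem}\label{lem:tests}
If $H$ has a recursive atom ordering, then some vertex order is connected on all tests. If some vertex order is connected on all tests, then $\widehat H$ is EL-shellable.
\end{lem}
Proof. The first statement is (C) at $\emptyset$. For the second, name the vertices $1,2,\dots$ in the given order. Label $\emptyset\lessdot\{v\}$ by $v$, and $\{v\}\lessdot\{v,w\}$ by $w$. Say that an edge $\{v,w\}$ of a test $\tau$ is \emph{least at $v$} if $w$ is the smallest neighbor of $v$ in $\tau$. For $v<w$, label $\{v,w\}\lessdot\tau$ by
\[
\begin{cases}
w+\frac12&\text{if the edge is least at $v$,}\\
w-\frac12&\text{if it is least at $w$ but not at $v$,}\\
v-\frac12&\text{otherwise.}
\end{cases}
\]
In the first case $v$ has no earlier neighbor in $\tau$. It is then the first vertex of $\tau$, so the edge is also least at $w$. It follows that, for either endpoint $u$ of an edge $e$, the chain $\{u\}\lessdot e\lessdot\tau$ is increasing exactly when $e$ is least at $u$.

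Thus $[\{u\},\tau]$ has a unique increasing chain. So does $[\emptyset,\tau]$, namely the chain through the first vertex of $\tau$ and its least edge, and so does $[\emptyset,e]$. In each case the first label is the smallest available. Now apply Lemmas \ref{lem:labels}(a) and \ref{lem:pad}(b). \qed

\medskip
Suppose that a graph has a distinguished vertex $m$ and a set of pairwise nonadjacent neighbors of $m$, called \emph{registers}. Let $S$ be a nonempty set of registers. To attach a \emph{gadget on $S$}, add five \emph{auxiliary} vertices forming a hexagon $m,p_1,p_2,p_3,p_4,p_5$, join $p_3$ to each vertex of $S$, and add the six tests
\begin{gather*}
\{m,p_1,p_2\},\quad\{p_1,p_2,p_3\},\quad\{p_2,p_3,p_4\},\quad\{p_3,p_4,p_5\},\quad\{p_4,p_5,m\},\\
\{m,p_3\}\cup S.
\end{gather*}
We obtain a test system by attaching gadgets on sets that pairwise share at most one register.

\begin{lem}\label{lem:gadget}
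If an order is connected on the six tests, then some vertex of $S$ precedes $m$. Conversely, suppose that $p_1,\dots,p_5$ occur in this order before $m$ and all of $S$, and that some vertex of $S$ precedes $m$. Then the order is connected on the six tests.
\end{lem}
Proof. An order is connected on an induced path with three vertices exactly when the middle vertex is not last. So no $p_i$ is the last vertex of the hexagon, and $p_3$ precedes $m$. Hence $m$ has an earlier neighbor in $\{m,p_3\}\cup S$, and this neighbor belongs to $S$.

For the converse, the middle vertex is not last in any of the five paths. In the sixth test, $p_3$ is first and is adjacent to all of $S$, and $m$ has an earlier neighbor in $S$. \qed

\medskip\noindent
Proof of Theorem \ref{thm:EL}. An EL-labeling uses at most one label per edge, so we can guess the labels and the partial order among them. The increasing chains of each interval can be counted by dynamic programming, and the criterion of Lemma \ref{lem:labels}(a) can be checked directly. So the problem is in NP.

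We reduce from satisfiability \cite{GJ}. Let $\varphi$ be a formula in conjunctive normal form in which no clause is empty or contains complementary literals. Take one register for each occurrence of a literal, and attach a gadget on the registers of each clause. For every two registers $r,r'$ with complementary literals, add the test $\{r,m,r'\}$. This is a test system $H$, and $\widehat H$ is a graded lattice of length four.

If $\varphi$ is satisfiable, list the auxiliary vertices, then the true registers, then $m$, and then the false registers. This order is connected on all tests, so $\widehat H$ is EL-shellable. Conversely, if $\widehat H$ is EL-shellable, Lemmas \ref{lem:labels}, \ref{lem:pad} and \ref{lem:tests} give an order connected on all tests. The registers before $m$ meet every clause and include no complementary pair, so $\varphi$ is satisfiable. \qed

\section{Lattices of Unbounded Length}

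In this section we encode a quantified formula
\[\Phi=Q_1u_1\cdots Q_nu_n\ \varphi,\]
where each $Q_t$ is $\exists$ or $\forall$, and $\varphi$ is in conjunctive normal form with nonempty clauses. Deciding whether $\Phi$ is true is PSPACE-complete \cite{SM,GJ}. We build a ranked meet-semilattice $G$ that has a recursive atom ordering exactly when $\Phi$ is true.

The poset consists of $n+1$ rounds. In round $t$, four branches lead from an element $x_{t-1}$ to an element $x_t$, and the order on $C(x_t)$ records the values of $u_1,\dots,u_t$. The difficulty is that $x_t$ belongs to the prescribed initial set in all branches but one. If it could be placed first there, the record would be erased. We prevent this in two steps. A cover of $x_{t-1}$ that has to come early forces a ``sensor'' to come late, and a gadget then forces another register to come early in its place.

For $1\leq t\leq n+1$ we define a test system $H_t$. Besides $m$, it has an \emph{input} vertex $q_\ell$ for each literal $\ell$ in $u_1,\dots,u_{t-1}$. It has two kinds of registers. If $t\leq n$, there is an \emph{output} $o_\ell$ for each literal $\ell$ in $u_1,\dots,u_t$. The other registers are the \emph{sensors} introduced below. Each sensor belongs to a \emph{branch} $j\in\{1,2,3,4\}$ and \emph{watches} a literal $\ell$, and it is joined to $q_\ell$ by a \emph{watch edge}. Inputs lie in no other edges and in no tests. We attach the following gadgets.
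\begin{enumerate}
\item If $t\leq n$, then for each literal $\ell$ in $u_1,\dots,u_{t-1}$ and each branch $j$, take a new sensor $s$ of branch $j$ watching $\ell$. Attach a gadget on $\{s,o_\ell\}$.
\item If $t\leq n$ and $Q_t=\exists$, attach a gadget on $\{o_{u_t},o_{\neg u_t}\}$.
\item If $t\leq n$ and $Q_t=\forall$, attach a gadget on $\{o_{u_t}\}$ and declare it \emph{switched off} in branches $3,4$. Attach a gadget on $\{o_{\neg u_t}\}$ and declare it switched off in branches $1,2$.
\item If $t=n+1$, then for each clause and each branch $j$, take a new sensor of branch $j$ watching $\neg\ell$ for each literal $\ell$ of the clause. Attach a gadget on the set of these sensors.
\end{enumerate}

Let $M=\{0,1,2,3,4,\infty\}$ be the lattice with least element $0$, greatest element $\infty$, and four atoms. The \emph{round} $R_t$ is the subposet of $M\times H_t$ consisting of the pairs $(j,h)$ such that $j=\infty$ if and only if $m\in h$, with two exceptions.
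\begin{itemize}
\item A watch edge occurs only with $j$ equal to the branch of its sensor.
\item If a gadget is switched off in branch $j$, its three tests that avoid $m$ do not occur with that $j$.
\end{itemize}
This layering is modeled on the simplicial wedge of \cite{PB}. The exceptions involve only maximal elements of $H_t$. We abbreviate $(j,\{v\})$ to $(j,v)$, and within a given round we write
\[x_{t-1}=(0,\emptyset),\qquad a_j=(j,\emptyset)\quad(1\leq j\leq4),\qquad x_t=(\infty,m).\]

For $t\leq n$, glue $R_t$ to $R_{t+1}$ by identifying their copies of $x_t$, and by identifying each $(\infty,\{m,o_\ell\})\in R_t$ with $(0,q_\ell)\in R_{t+1}$. Let $G$ be the union of the rounds, with the order they generate. It has $O(n^2+|\varphi|)$ elements, where $|\varphi|$ is the length of $\varphi$.

\begin{lem}\label{lem:G}
The poset $G$ is a ranked meet-semilattice with largest rank $2n+4$. If $y$ belongs to a round after $R_t$, then the elements of $R_t$ below $y$ are exactly those below $x_t$, or exactly those below one element $(\infty,\{m,o_\ell\})$.
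\end{lem}
Proof. Give $(0,h)\in R_t$ rank $2t-2+\rk h$, and give $(j,h)$ rank $2t-1+\rk h$ for $j\neq0$. This agrees with the gluing. It is a rank function, because no nonmaximal element of $H_t$ is affected by the exceptions.

The round $R_t$ is closed under the meet of $M\times H_t$. Indeed, $h\cap h'$ contains $m$ exactly when both $h$ and $h'$ do, and it can be affected by an exception only if $h=h'$. A watch edge occurs with only one value of $j$, and every test avoiding $m$ occurs with $j=0$.

The elements of $R_{t+1}$ that are glued to $R_t$ form an order ideal of $R_{t+1}$. No element of $H_{t+1}$ contains two inputs, so each $y\in R_{t+1}$ has a largest such element $\pi(y)$ below it. Moreover, $\pi(y)=x_t$ if $y$ has first coordinate $\infty$. The second statement follows by induction. Finally, suppose that the first $t$ rounds form a meet-semilattice. The meet of $y\in R_{t+1}$ with an element $y'$ of those rounds is $\pi(y)\wedge y'$, and the meet of two elements of $R_{t+1}$ is their meet in $R_{t+1}$. \qed

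\medskip
By the lemma, when we check (C) at an element whose covers all lie in $R_t$, it is enough to consider $y\in R_t$.

We first show that $G$ has a recursive atom ordering when $\Phi$ is true. Call an element \emph{free} if every order on its covers is admissible. Call the vertices $p_2,p_3,p_4$ of each gadget \emph{far}.

\begin{lem}\label{lem:free}
Every element of $G$ is free, except possibly $x_0,\dots,x_n$, the elements $a_j$ of each round, and the elements $(0,p)$ with $p$ far. For $p$ far, the following order on $C((0,p))$ is admissible: first $(1,p)$, then the elements $(0,e)$ with $e$ an edge containing $p$, in any order, and then $(2,p),(3,p),(4,p)$.
\end{lem}
Proof. The elements claimed to be free form an order filter. By downward induction and (C), it suffices to show that two covers of such an element $u$ are adjacent whenever they have a common upper bound. This is the argument used for totally semimodular posets in \cite{BW83}.

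Suppose that $u=(0,q_\ell)$. Its covers in the previous round are maximal in $G$. Its other covers are the elements $(j,q_\ell)$, and above these there are only watch edges with the same $j$. So no two covers have a common upper bound. In the remaining cases all covers of $u$ lie in one round, and by Lemma \ref{lem:G} we may look for upper bounds in that round.

Suppose that $u=(j,h)$ with $j\neq0$, so that $h\neq\emptyset$. Two covers can have a common upper bound only if $h$ is a vertex and the bound comes from a test. The bound then covers both.

Suppose that $u=(0,h)$, where $h$ is neither empty, nor an input, nor a far vertex. There are three kinds of pairs of covers.
\begin{enumerate}
\item If $(j,h)$ and $(0,h')$ have a common upper bound, then $(j,h')$ belongs to the round and covers both.
\item A common upper bound of $(j,h)$ and $(j',h)$ has the form $(\infty,g)$. If $h$ is an edge, then $g$ is a test and $(\infty,g)$ covers both. Otherwise $h$ is a vertex adjacent to $m$, and $(\infty,h\cup\{m\})$ covers both.
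\item The covers $(0,h')$ and $(0,h'')$ have no common upper bound. This is clear if $h'$ and $h''$ are tests. If they are edges, then $h$ is a register, and they join it to auxiliary vertices of different gadgets.
\end{enumerate}

Now let $p$ be far. All covers of $(0,p)$ are free, so only (C) needs checking. If the first coordinate of $y$ is not $\infty$, the covers of $(0,p)$ below $y$ are pairwise adjacent. If $y=(\infty,\tau)$, they are the four elements $(j,p)$ and the elements $(0,e)$ with $p\in e\subset\tau$. There is at least one such $e$, and each $(j,p)$ is adjacent to each $(0,e)$. So the stated order satisfies (C). \qed

\begin{lem}\label{lem:yes}
Let $1\leq t\leq n+1$, and let $\alpha$ be an assignment to $u_1,\dots,u_{t-1}$ under which $Q_tu_t\cdots Q_nu_n\,\varphi$ is true. Let $F$ be a set of covers of $x_{t-1}$ in $R_{t-1}$, with $F=\emptyset$ if $t=1$. Suppose that $(0,q_\ell)\in F$ only if $\ell$ is true under $\alpha$. Then some admissible order on $C(x_{t-1})$ begins with $F$.
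\end{lem}
Proof. We use downward induction on $t$. Call a sensor of $H_t$ \emph{silent} if it watches a literal that is true under $\alpha$. Order $C(x_{t-1})$ in the following blocks, breaking ties arbitrarily:
\begin{enumerate}
\item the elements of $F$;
\item $a_1$;
\item the elements $(0,v)$, where $v$ is an output, a sensor that is not silent, or an auxiliary vertex, with $p_1,\dots,p_5$ in this order in each gadget;
\item $a_2,a_3,a_4$;
\item all remaining covers.
\end{enumerate}

We check (C). If $y\in R_{t-1}$, the covers of $x_{t-1}$ below $y$ are pairwise adjacent. By Lemma \ref{lem:G} it remains to consider $y=(j,h)\in R_t$. Note that the $a_i$ are adjacent to each other and to every $(0,v)$.
\begin{itemize}
\item If $j=\infty$, then $h$ contains no input. So $a_1$ is the first cover below $y$, and it is adjacent to all the others.
\item If $h=\{q_\ell,s\}$ is a watch edge, the covers below $y$ form a path with middle vertex $a_j$. Either $(0,q_\ell)\notin F$ or $s$ is silent, so one end of the path lies in block 5 and $a_j$ is not last.
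\item Otherwise $h$ is empty, a vertex, an edge, or a test $\{p_{i-1},p_i,p_{i+1}\}$. Each of the elements $(0,v)$ with $v\in h$, except the first, is adjacent to an earlier one. The only other possible cover below $y$ is $a_j$, which is adjacent to all of them.
\end{itemize}

Next we check (R1). For a far vertex $p$, the set $F_\prec((0,p))$ consists of $(1,p)$ and some elements $(0,e)$. So Lemma \ref{lem:free} takes care of every cover other than $a_1,\dots,a_4$.

Fix a branch $j$. Identify $C(a_j)$ with the vertex set of $H_t$, with $v\ne m$ standing for $(j,v)$ and $m$ standing for $x_t$. Then $F_\prec(a_1)$ consists of the inputs $q_\ell$ with $(0,q_\ell)\in F$. For $j\geq2$, the set $F_\prec(a_j)$ consists of these inputs, the vertices from block 3, and $m$.

Define an assignment $\beta$ as follows. If $t=n+1$, let $\beta=\alpha$. Otherwise extend $\alpha$ to $u_t$. If $Q_t=\forall$, make $u_t$ true for $j\leq2$ and false for $j\geq3$. If $Q_t=\exists$, choose a value that keeps the remaining formula true. In every case the remaining formula is true under $\beta$. Order $C(a_j)$ in the following blocks:
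\begin{enumerate}
\item[(i)] the inputs $q_\ell$ with $(0,q_\ell)\in F$;
\item[(ii)] the vertices $p_1,\dots,p_5$, in this order, of each gadget that is not switched off in branch $j$;
\item[(iii)] the sensors that are not silent, and the outputs $o_\ell$ with $\ell$ true under $\beta$;
\item[(iv)] $m$;
\item[(v)] the remaining outputs;
\item[(vi)] the vertices $p_1,p_5,p_2,p_4,p_3$, in this order, of the gadget switched off in branch $j$, if there is one;
\item[(vii)] the silent sensors and the remaining inputs.
\end{enumerate}
This order begins with $F_\prec(a_j)$. Condition (C) at $a_j$ says that the order is connected on every test that occurs with first coordinate $j$ or $\infty$.

Each gadget that is not switched off has a register in block (iii). For a gadget on $\{s,o_\ell\}$, this is $o_\ell$ if $s$ is silent and $s$ otherwise. For the gadgets belonging to $Q_t$, it follows from the choice of $\beta$. In the last round every clause has a true literal $\ell$, and the sensor watching $\neg\ell$ is not silent. So Lemma \ref{lem:gadget} applies to these gadgets. A gadget that is switched off has a single register $o$, which lies in block (v). Its three remaining tests are paths, and they are ordered as $m,p_1,p_2$, as $m,p_5,p_4$, and as $m,o,p_3$. Thus (C) holds.

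Finally, all covers of $a_j$ other than $x_t$ are free. The initial set prescribed above $x_t$ consists of the elements $(\infty,\{m,r\})$ with $r$ a neighbor of $m$ that precedes $m$. It contains $(\infty,\{m,o_\ell\})$ only if $\ell$ is true under $\beta$. If $t\leq n$ we apply the induction hypothesis, and if $t=n+1$ then $x_t$ is free. So the order on $C(a_j)$ is admissible, which proves (R1) at $x_{t-1}$. \qed

\medskip
We turn to the converse. Fix a recursive atom ordering of $G$. Say that a root of $x_{t-1}$ \emph{holds} a literal $\ell$ if $(0,q_\ell)$ precedes $a_1,\dots,a_4$ in the order assigned to that root.

\begin{lem}\label{lem:no}
Let $r$ be a root of $x_{t-1}$, and suppose that $a_j$ is not the first of $a_1,\dots,a_4$ in its order.
\begin{enumerate}
\item[(a)] If $t\leq n$, the root obtained by extending $r$ by $a_j$ and $x_t$ holds every literal that $r$ holds, and it holds $u_t$ or $\neg u_t$. If $Q_t=\forall$, it holds $u_t$ when $j\leq2$ and $\neg u_t$ when $j\geq3$.
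\item[(b)] If $t=n+1$, there is no clause such that $r$ holds the negations of all its literals.
\end{enumerate}
\end{lem}
Proof. Let $\prec$ be the order assigned to $r$. Let $s$ be a sensor of branch $j$ watching a literal $\ell$ that $r$ holds. The covers of $x_{t-1}$ below $(j,\{q_\ell,s\})$ are $(0,q_\ell)$, $a_j$ and $(0,s)$. The first and third are not adjacent, since a watch edge does not occur with first coordinate $0$. As $(0,q_\ell)\prec a_j$, condition (C) forces $a_j\prec(0,s)$.

The element $(j,s)$ covers only $a_j$ and $(0,s)$, so it is not in $F_\prec(a_j)$. On the other hand $x_t\in F_\prec(a_j)$, because $a_j$ is not the first of the four branches. Therefore $m$ precedes $s$ in the order on $C(a_j)$, which we again regard as an order on the vertices of $H_t$.

By (C) and Lemma \ref{lem:gadget}, every gadget that is not switched off in branch $j$ has a register before $m$ in this order. For $t=n+1$, apply this to the gadgets built from the sensors of branch $j$ to obtain (b). For $t\leq n$, we find that $o_\ell$ precedes $m$ for each literal $\ell$ held by $r$, and also for a literal in $u_t$ as described in (a). If $o_\ell$ precedes $m$, then $(\infty,\{m,o_\ell\})$ belongs to the initial set prescribed above $x_t$. The four branches of the next round do not belong to that set, since they cover only $x_t$. So the extended root holds $\ell$. \qed

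\medskip\noindent
Proof of Theorem \ref{thm:CL}. To decide whether $C(x)$ has an admissible order beginning with $F$, run through all orders beginning with $F$, test (R2), and test (R1) recursively. The depth of the recursion is at most the length of the poset, and each level stores only $x$, $F$, one order and a counter. By Theorem \ref{thm:BW} the problem is in PSPACE.

Given $\Phi$, the graded lattice $\widehat G$ can be constructed in polynomial time. By Theorem \ref{thm:BW} and Lemma \ref{lem:pad}, it is CL-shellable exactly when $G$ has a recursive atom ordering. If $\Phi$ is true, Lemma \ref{lem:yes} with $t=1$ provides one.

Conversely, a recursive atom ordering gives the existential player a winning strategy for $\Phi$. She maintains a root of $x_{t-1}$ that holds all literals chosen so far, and extends it using Lemma \ref{lem:no}(a). At a universal variable two branches correspond to her opponent's choice, and she takes one of them that is not first. At an existential variable she takes any branch that is not first, and chooses a literal in $u_t$ held by the extended root. By Lemma \ref{lem:no}(b), the final assignment satisfies every clause. \qed

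\medskip\noindent
Proof of Theorem \ref{thm:roots}. (a) Apply the construction to the true formula
\[\forall u_1\cdots\forall u_k\ \exists u_{k+1}\cdots\exists u_{2k}\ \bigwedge_{i=1}^k(\neg u_i\vee u_{k+i})\wedge(u_i\vee\neg u_{k+i}).\]
Then $G^+$ and $\widehat G$ are CL-shellable and have $O(k^2)$ and $O(k^3)$ elements, respectively. Take a recursive atom ordering of either one, restrict it to $G$, and let $x=x_k$.

By Lemma \ref{lem:no}(a), for each assignment to $u_1,\dots,u_k$ some root of $x$ holds all its true literals. No root of $x$ holds both $u_i$ and $\neg u_i$. Otherwise it would extend to a root of $x_{2k}$ that holds these two and one of $u_{k+i},\neg u_{k+i}$, contrary to Lemma \ref{lem:no}(b). So we have $2^k$ roots that hold different sets of literals, and their orders are different.

Given a CL-labeling, take the recursive atom ordering of Lemma \ref{lem:labels}(b). The interval $[x,(j,q_\ell)]$ has just the two atoms $a_j$ and $(0,q_\ell)$. By Lemma \ref{lem:labels}(a) one of them has a smaller label than the other, so the labels determine their order. Hence the labels on the edges from $x$ to its covers determine which literals a root holds, and the $2^k$ roots give different labelings.

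(b) For each pair $(x,F)$ such that some admissible order on $C(x)$ begins with $F$, fix one such order. Starting from $(\hat0,\emptyset)$, these choices define a recursive atom ordering in which the order at a root depends only on the pair reached along it. Put $d=\lceil\sqrt{N/\log_2N}\,\rceil$ and let $x$ have rank $\rho$.

If $\rho\leq d$, then $x$ has at most $N^d$ roots. Otherwise some rank $s$ with $\rho-d<s\leq\rho$ contains at most $N/d$ elements. There are then at most $N2^{N/d}$ pairs $(x',F)$ with $x'$ of rank $s-1$. The order at a root of $x$ is determined by the pair reached at rank $s-1$ and the at most $d$ later elements of the root. So the number of orders is at most $N^{d+1}2^{N/d}=2^{O(\sqrt{N\log N})}$. \qed

\section*{Remark}
In a poset of bounded length there are only polynomially many roots, so CL-shellability of such posets is in NP. Long chains are therefore essential in Theorem \ref{thm:CL}, unless $\mathrm{NP}=\mathrm{PSPACE}$. Our lattices also contain intervals of length two with one atom or with four atoms, so they are far from being face posets of cell complexes. Shellability of a pure regular CW complex amounts to dual CL-shellability of its face poset with a greatest element added \cite{Bj84}, and we do not know whether this problem is PSPACE-complete. We also do not know the correct exponent in Theorem \ref{thm:roots} for lattices, which our bounds place between $1/3$ and $1/2$.

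\end{document}
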